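\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rex}{\rho^*_{\mathrm{ex}}}
\newcommand{\rtr}{\rho^*_{\mathrm{tr}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Local minimizers of the NLS energy on product spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pierotti, Verzini and Yu proved that the mass-supercritical NLS energy on $\R^N\times M^k$, with $M^k$ compact, has local minimizers of small prescribed mass, and that a positive threshold separates the masses for which these are Euclidean solitons from those for which they depend on the compact variable. We give a short, self-contained proof, valid on a range of masses that contains theirs. Existence comes from the concavity of the energy under a transfer of mass. Rigidity at small mass comes from one explicit inequality, which replaces the asymptotic analysis of the Euler--Lagrange equation.
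\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q55, 58J05, 35J20.}\\
{\footnotesize \textbf{Keywords}. Normalized solutions, waveguide manifolds, dimensional reduction, Sobolev--Poincar\'e inequality.}

\section{Introduction}

Fix integers $N,k\ge1$ and a smooth, compact, connected Riemannian manifold $M=M^k$ without boundary, normalized to have volume $1$. Points of $X=\R^N\times M$ are written $(x,y)$, and $\nabla=(\nabla_x,\nabla_y)$. Functions on $X$ may be complex valued, and $\|\cdot\|_r$ is the norm of $L^r(X)$. For $\alpha>0$ and $p=2+\alpha$, consider the energy and the mass constraint
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p,
\qquad
S_\rho=\{u\in H^1(X):\|u\|_2=\rho\}.
\]
Critical points of $E$ on $S_\rho$ give standing waves of the nonlinear Schr\"odinger equation: for some $\omega\in\R$ they solve
\begin{equation}\label{eq:main}
-\Delta_xu-\Delta_yu+\omega u=|u|^\alpha u\quad\text{in }X,\qquad \|u\|_2=\rho.
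\end{equation}
The functions with $\nabla_yu\equiv0$ form an isometric copy of $H^1(\R^N)$ in $H^1(X)$, and the Euclidean ground state level is
\[
I_\rho=\inf\{E(z):z\in S_\rho\cap H^1(\R^N)\}.
\]

For $\alpha<\frac4{N+k}$, Terracini, Tzvetkov and Visciglia \cite{TTV} showed that $E$ has a global minimum on each $S_\rho$, and that the minimizers are Euclidean below a critical mass and depend on $y$ above it. For $\alpha>\frac4{N+k}$ the energy is unbounded below on $S_\rho$. Pierotti, Verzini and Yu \cite{PVY} therefore introduced a parameter $t^*>0$ and the local problem
\[
m_\rho=\inf_{\cA_\rho}E,\qquad \cA_\rho=\{u\in S_\rho:\|\nabla u\|_2^2<t^*\rho^2\}.
\]
As in their paper, a \emph{local minimizer} of mass $\rho$ is a function $u\in\cA_\rho$ with $E(u)=m_\rho$. Their main result is the following.

\begin{theorem}[{\cite[Thm.~1.2]{PVY}}]\label{thm:PVY}
Suppose that $\frac4{N+k}\le\alpha<\min\{\frac4N,\frac4{N+k-2}\}$. One can choose $t^*>0$ and $0<\rtr\le\rex<\infty$ so that local minimizers exist and solve \eqref{eq:main} for $\rho<\rex$; they are exactly the minimizers of $I_\rho$ for $\rho<\rtr$; and they depend on $y$, with $m_\rho<I_\rho$, for $\rtr<\rho<\rex$.
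\end{theorem}

The proof in \cite{PVY} adapts two long arguments of \cite{TTV}. Existence is obtained by concentration-compactness, through the dependence of $m_\rho$ on $\rho$. To show that $\rtr>0$, one takes minimizers with $\rho\to0$, finds the limit of their Lagrange multipliers from a Pohozaev identity, and proves that they converge strongly, after rescaling, to the soliton. One then applies $\sqrt{-\Delta_y}$ to the equation and uses $L^r$ bounds for pseudodifferential operators. Soave, Verzini and Villata \cite{SVV} recently proved the analogous theorem with a compact metric graph in place of $M$. They use rearrangements for existence, and their rigidity argument again passes through a limit, followed by $W^{2,2}$ regularity and a transversal eigenfunction expansion.

The aim of this note is to show that these tools can be avoided. We assume throughout only that
\begin{equation}\label{eq:alpha}
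0<\alpha<\frac4N,\qquad (N+k-2)\alpha<4,
\end{equation}
and we let $t^*>0$ be arbitrary. Define
\begin{gather}
\Lambda=\sup\{\|v\|_p^p:v\in S_1,\ \|\nabla v\|_2^2\le t^*\},
\qquad
b(\rho)=\frac{t^*}2\rho^2-\frac\Lambda p\rho^p-I_\rho,\label{eq:b}\\
\rex=\sup\{r>0:b>0\text{ on }(0,r)\}.\label{eq:rex}
\end{gather}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:alpha}, let $t^*>0$, and define $\rex$ by \eqref{eq:rex}. Then $0<\rex<\infty$, and the following hold.
\begin{enumerate}
\item\label{p1} For $0<\rho<\rex$ the level $m_\rho$ is achieved, and every local minimizer solves \eqref{eq:main}. Moreover, every minimizing sequence is relatively compact in $H^1(X)$ up to translations in $x$.
\item\label{p2} There is $\rtr\in(0,\rex]$ such that, for $0<\rho<\rtr$, we have $m_\rho=I_\rho$ and the local minimizers are exactly the minimizers of $I_\rho$. In particular, they satisfy $\nabla_yu\equiv0$.
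\item\label{p3} For $\rtr<\rho<\rex$ we have $m_\rho<I_\rho$, and every local minimizer satisfies $\nabla_yu\not\equiv0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:strength}
Theorem \ref{thm:PVY} could be satisfied cheaply by lowering $\rex$ until its last assertion is empty. We do not do this. For the $t^*$ used in \cite{PVY}, the number \eqref{eq:rex} is at least as large as both existence thresholds proposed there, including the improved one; see Remark \ref{rmk:compare}.
\end{remark}

\begin{remark}[The method]
The main simplification is the inequality
\[
E(u)\ge I_\rho+\frac12\Big(1-C\rho^{\frac{4\alpha}{4-N\alpha}}\Big)\|\nabla_yu\|_2^2
\qquad\text{for all }u\in\cA_\rho,
\]
proved in Proposition \ref{prop:slice} with an explicit $C$. It gives rigidity at small mass without the equation, the uniqueness of the soliton, or any limit of minimizers. The second simplification is in the existence proof. If a minimizing sequence split into two pieces, moving a little mass from one to the other would lower the energy. This perturbation stays inside $\cA_\rho$, so we need neither symmetrization nor continuity or subadditivity of $\rho\mapsto m_\rho$.
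\end{remark}

\begin{remark}[Sources of the ideas]
The closest precedent for Proposition \ref{prop:slice} is the symmetry proof of Dolbeault, Esteban and Loss \cite{DEL} for the Caffarelli--Kohn--Nirenberg inequalities. On a cylinder, they apply a sharp one-dimensional inequality on each slice, and then a generalized Poincar\'e inequality to the $L^2$ norm of the slices. Our slice bound \eqref{eq:slices} already appears in \cite[Sec.~3]{TTV} and \cite[Lemma~4.4]{PVY}, where it is used only asymptotically. The expansion around the mean that we combine with it is the classical way of tightening a Sobolev inequality, due to Rothaus and Bakry; see \cite[Sec.~6.2]{BGL}. The cube estimate \eqref{eq:cubes} and the principle that concavity prevents splitting go back to Lions \cite{Lions}; see also \cite{AST}. Finally, the comparison with $I_\rho$ in \eqref{eq:b} and the scaling arguments of Lemmas \ref{lem:barrier} and \ref{lem:up} are streamlined from \cite[Secs.~3--4]{PVY}. No result of \cite{TTV,PVY,SVV} is used in the proof of Theorem \ref{thm:main}.
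\end{remark}

Section \ref{sec:prelim} lists the standard facts that we need. Part \ref{p1} of Theorem \ref{thm:main} is proved in Section \ref{sec:ex}, where we also compare the existence thresholds. Parts \ref{p2} and \ref{p3} are proved in Section \ref{sec:tr}.

\section{Preliminary results}\label{sec:prelim}

Set
\[
\gamma=\frac{2\alpha}{4-N\alpha}>0,\qquad q=2+2\gamma .
\]
The second condition in \eqref{eq:alpha} reads $(k-2)\alpha<4-N\alpha$, that is, $(k-2)(q-2)<4$. Thus $p$ is Sobolev subcritical on $X$, and $q$ is Sobolev subcritical on $M$. We use four classical results.

\begin{itemize}
\item[(F1)] \emph{Euclidean ground states} \cite{CL,Lions}. For $0<\alpha<4/N$ and $\rho>0$, the level $I_\rho$ is finite, negative and achieved.
\item[(F2)] \emph{Rellich--Kondrachov} \cite{Hebey}. Let $Q_j=(j+(0,1)^N)\times M$ for $j\in\Z^N$. If $r\ge2$ and $(N+k-2)(r-2)<4$, then $H^1(Q_j)$ embeds compactly in $L^r(Q_j)$. By translation, the embedding constant does not depend on $j$.
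\item[(F3)] \emph{Sobolev--Poincar\'e} \cite{Hebey}. There is $K>0$ such that
$\|h-\int_Mh\|_{L^q(M)}\le K\|\nabla h\|_{L^2(M)}$ for all $h\in H^1(M)$.
\item[(F4)] \emph{Brezis--Lieb} \cite{BL}. If $(f_n)$ is bounded in $L^p$ and $f_n\to f$ almost everywhere, then $\|f_n\|_p^p=\|f\|_p^p+\|f_n-f\|_p^p+o(1)$.
\end{itemize}

For $r$ as in (F2), summing over the cubes gives
\begin{equation}\label{eq:cubes}
\|u\|_r^r\le\sup_j\|u\|_{L^r(Q_j)}^{r-2}\sum_j\|u\|_{L^r(Q_j)}^2
\le C\sup_j\|u\|_{L^r(Q_j)}^{r-2}\,\|u\|_{H^1(X)}^2 .
\end{equation}
In particular $H^1(X)$ embeds in $L^r(X)$, and $\Lambda<\infty$.

For $\sigma>0$ let $u^\sigma(x,y)=\sigma^{1+N\gamma/2}u(\sigma^\gamma x,y)$. Passing from $u$ to $u^\sigma$ multiplies $\|u\|_2^2$ and $\|\nabla_yu\|_2^2$ by $\sigma^2$. Since $\alpha(1+N\gamma/2)=2\gamma$, it multiplies both $\|\nabla_xu\|_2^2$ and $\|u\|_p^p$ by $\sigma^q$. Hence it maps $S_\rho$ onto $S_{\sigma\rho}$, and
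\begin{equation}\label{eq:scaling}
E(u^\sigma)=\sigma^qE(u)-\frac{\sigma^q-\sigma^2}2\,\|\nabla_yu\|_2^2 .
\end{equation}
Applying this to functions of $x$ alone, we find
\begin{equation}\label{eq:I}
I_\rho=-G\rho^q,\qquad G=-I_1>0 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}, part \ref{p1}, and estimate of \texorpdfstring{$\rex$}{the existence threshold}}\label{sec:ex}

If $u\in S_\rho$ and $\|\nabla u\|_2^2\le t^*\rho^2$, then $\|u\|_p^p\le\Lambda\rho^p$. By the definition of $b$, this gives
\begin{equation}\label{eq:barrier}
E(u)\ge I_\rho+b(\rho)-\frac12\big(t^*\rho^2-\|\nabla u\|_2^2\big).
\end{equation}
So, when $b(\rho)>0$, the energy is above $I_\rho$ near the boundary of $\cA_\rho$.

\begin{lemma}\label{lem:barrier}
We have $0<\rex<\infty$. For $0<\rho<\rex$, every minimizer of $I_\rho$ belongs to $\cA_\rho$, and $-\infty<m_\rho\le I_\rho<0$.
\end{lemma}

\begin{proof}
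Since $p>2$ and $I_\rho<0$, we have $b(\rho)>0$ for small $\rho$, so $\rex>0$. Let $\rho>0$ and let $Z$ achieve $I_\rho$. Then $Z^\sigma$ achieves $I_{\sigma\rho}$, and the ratio
\[
\frac{\|\nabla Z^\sigma\|_2^2}{(\sigma\rho)^2}=\sigma^{q-2}\,\frac{\|\nabla Z\|_2^2}{\rho^2}
\]
increases from $0$ to $\infty$ with $\sigma$. Let $\bar\sigma$ be the value at which it equals $t^*$. Applying \eqref{eq:barrier} to $Z^{\bar\sigma}$ gives $b(\bar\sigma\rho)\le0$, so $\rex\le\bar\sigma\rho<\infty$. If $\rho<\rex$, then $\bar\sigma>1$, which means that $Z\in\cA_\rho$. Thus $m_\rho\le I_\rho$, and $m_\rho$ is finite by \eqref{eq:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \ref{p1}]
Let $0<\rho<\rex$, and let $u_n\in\cA_\rho$ satisfy $E(u_n)\to m_\rho$. The sequence is bounded in $H^1(X)$. Since $m_\rho\le I_\rho$, inequality \eqref{eq:barrier} yields
\begin{equation}\label{eq:inside}
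\limsup_n\|\nabla u_n\|_2^2\le t^*\rho^2-2b(\rho)<t^*\rho^2 .
\end{equation}
Also $\|u_n\|_p^p\ge-pE(u_n)\to-p\,m_\rho>0$. By \eqref{eq:cubes}, after translations in $x$ the norms $\|u_n\|_{L^p(Q_0)}$ are bounded away from zero. By (F2), along a subsequence $u_n$ converges weakly in $H^1(X)$ and almost everywhere to some $u\ne0$. Put $v_n=u_n-u$. Along a further subsequence,
\[
\|v_n\|_2^2\to\ell=\rho^2-\|u\|_2^2,\qquad\|\nabla v_n\|_2^2\to T,\qquad\|v_n\|_p^p\to P .
\]

Suppose that $\ell>0$. With $\kappa=\|u\|_2^2/\ell$ and $|s|$ small, define
\[
w_n=\sqrt{1+s}\;u+\sqrt{1-\kappa s}\;v_n .
\]
By weak convergence and (F4),
\begin{align*}
\|w_n\|_2^2&\to(1+s)\|u\|_2^2+(1-\kappa s)\ell=\rho^2,\\
\|\nabla w_n\|_2^2&\to D(s):=(1+s)\|\nabla u\|_2^2+(1-\kappa s)T,\\
E(w_n)&\to\Phi(s):=\frac12D(s)-\frac1p\Big[(1+s)^{p/2}\|u\|_p^p+(1-\kappa s)^{p/2}P\Big].
\end{align*}
For $s=0$ we have $w_n=u_n$, so $\Phi(0)=m_\rho$, and $D(0)<t^*\rho^2$ by \eqref{eq:inside}. For each small $|s|$ we therefore have $D(s)<t^*\rho^2$, so that $\rho w_n/\|w_n\|_2\in\cA_\rho$ for large $n$. Letting $n\to\infty$ gives $\Phi(s)\ge m_\rho=\Phi(0)$. But $\Phi$ is strictly concave, because $D$ is affine, $p>2$ and $u\neq0$. It cannot have a local minimum at $0$, and we have a contradiction.

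Hence $\ell=0$, and $u\in\cA_\rho$ by \eqref{eq:inside}. As $v_n$ tends to $0$ in $L^2(X)$ and is bounded in $L^r(X)$ for some $r>p$, we get $P=0$. Then
\[
m_\rho=\lim_nE(u_n)=E(u)+\frac T2\ge m_\rho+\frac T2 .
\]
So $T=0$, $u_n\to u$ in $H^1(X)$, and $E(u)=m_\rho$. Finally, $\cA_\rho$ is open in $S_\rho$, so every local minimizer solves \eqref{eq:main} by the Lagrange multiplier rule.
\end{proof}

\begin{remark}[Comparison with the thresholds of \cite{PVY}]\label{rmk:compare}
Let $\theta=(N+k)\alpha/2$, and let $A,B$ be any constants for which the Gagliardo--Nirenberg inequality
\[
\|u\|_p^p\le A\big(\|\nabla u\|_2^2+B\|u\|_2^2\big)^{\theta/2}\|u\|_2^{p-\theta}
\]
holds on $X$. Then $\Lambda\le A(t^*+B)^{\theta/2}$, and therefore
\[
\frac{b(\rho)}{\rho^2}\ge\Big[\frac{t^*}2-\frac Ap(t^*+B)^{\theta/2}\rho^\alpha\Big]+G\rho^{q-2}.
\]
For $\theta>2$, the choice in \cite{PVY} is $t^*=2B/(\theta-2)$. The threshold of \cite[Lemma~3.2]{PVY} is the zero of the bracket, and the improved threshold of \cite[Remark~3.6]{PVY} is the first positive zero of the whole right-hand side. Neither exceeds \eqref{eq:rex}.

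For $\theta=2$, any threshold $\bar\rho<(p/2A)^{1/\alpha}$ is allowed in \cite{PVY}, with $t^*$ large. Given such a $\bar\rho$, choose $t^*$ so that $\frac t2>\frac Ap(t+B)\bar\rho^{\,\alpha}$ for all $t\ge t^*$. Then $\rex>\bar\rho$. Moreover, for $\rho\le\bar\rho$ we have $E>0$ on $S_\rho\setminus\cA_\rho$, so the local minimizers are global.
\end{remark}

\section{Proof of Theorem \ref{thm:main}, parts \ref{p2} and \ref{p3}}\label{sec:tr}

We first show that, at small mass, any dependence on $y$ costs energy. With $K$ as in (F3), let
\[
\rho_1=\frac{\big(q(q-1)GK^2\big)^{-1/(q-2)}}{1+K\sqrt{t^*}} .
\]

\begin{proposition}\label{prop:slice}
For every $\rho>0$ and every $u\in\cA_\rho$,
\[
E(u)\ge I_\rho+\frac12\Big(1-(\rho/\rho_1)^{q-2}\Big)\|\nabla_yu\|_2^2 .
\]
\end{proposition}

\begin{proof}
Let $h(y)=\|u(\cdot,y)\|_{L^2(\R^N)}$. Then $h\in H^1(M)$, and
\[
\|h\|_{L^2(M)}=\rho,\qquad\|\nabla h\|_{L^2(M)}\le\|\nabla_yu\|_2 .
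\]
Indeed, for $u\in C_c^\infty(X)$ the Cauchy--Schwarz inequality gives $|\nabla\sqrt{h^2+\eps}\,|(y)\le\|\nabla_yu(\cdot,y)\|_{L^2(\R^N)}$, and we let $\eps\to0$. The general case follows by density and weak lower semicontinuity, since $u\mapsto h$ is continuous from $L^2(X)$ to $L^2(M)$.

By \eqref{eq:I}, the Euclidean energy of the slice $u(\cdot,y)$ is at least $-Gh(y)^q$ for almost every $y$. Integrating over $M$, we obtain
\begin{equation}\label{eq:slices}
E(u)\ge\frac12\|\nabla_yu\|_2^2-G\int_Mh^q .
\end{equation}
Write $h=a+w$, where $a=\int_Mh\in(0,\rho]$. By (F3),
\[
\|w\|_{L^q(M)}\le K\|\nabla_yu\|_2\le K\sqrt{t^*}\,\rho .
\]
Since $q>2$, Taylor's formula gives the pointwise bound
\[
h^q\le a^q+qa^{q-1}w+\frac{q(q-1)}2\,(a+|w|)^{q-2}w^2 .
\]
The linear term has integral zero. By H\"older's inequality,
\begin{align*}
\int_Mh^q&\le\rho^q+\frac{q(q-1)}2\big(\rho+\|w\|_{L^q(M)}\big)^{q-2}\|w\|_{L^q(M)}^2\\
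&\le\rho^q+\frac1{2G}\,(\rho/\rho_1)^{q-2}\,\|\nabla_yu\|_2^2 .
\end{align*}
Substituting into \eqref{eq:slices} and recalling that $I_\rho=-G\rho^q$ completes the proof.
\end{proof}

Next we show that dependence on $y$ persists when the mass increases.

\begin{lemma}\label{lem:up}
Let $0<\rho<r<\rex$. If some local minimizer $u$ of mass $\rho$ has $\nabla_yu\not\equiv0$, then $m_r<I_r$.
\end{lemma}

\begin{proof}
For $1<\sigma\le r/\rho$, formula \eqref{eq:scaling} and Lemma \ref{lem:barrier} give
\[
E(u^\sigma)<\sigma^qE(u)\le\sigma^qI_\rho=I_{\sigma\rho}.
\]
Since $b(\sigma\rho)>0$, it follows from \eqref{eq:barrier} that $\|\nabla u^\sigma\|_2^2\ne t^*(\sigma\rho)^2$ for these $\sigma$. The continuous function $\sigma\mapsto t^*(\sigma\rho)^2-\|\nabla u^\sigma\|_2^2$ is positive at $\sigma=1$, so it is still positive at $\sigma=r/\rho$. Thus $u^{r/\rho}\in\cA_r$, and $m_r\le E(u^{r/\rho})<I_r$.
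\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts \ref{p2} and \ref{p3}]
Let $\rtr$ be the infimum of the masses $\rho\in(0,\rex)$ for which some local minimizer has $\nabla_yu\not\equiv0$, and set $\rtr=\rex$ if there are none. Local minimizers satisfy $E(u)\le I_\rho$, so Proposition \ref{prop:slice} gives
\[
\rtr\ge\min\{\rho_1,\rex\}>0 .
\]

Let $\rho<\rtr$. Local minimizers exist by part \ref{p1}, and they all belong to $H^1(\R^N)$. Hence $m_\rho\ge I_\rho$. By Lemma \ref{lem:barrier}, $m_\rho=I_\rho$, so every local minimizer achieves $I_\rho$. Conversely, by the same lemma every minimizer of $I_\rho$ lies in $\cA_\rho$, and is therefore a local minimizer.

Let $\rtr<\rho<\rex$. Some local minimizer of smaller mass depends on $y$, so $m_\rho<I_\rho$ by Lemma \ref{lem:up}. No element of $S_\rho\cap H^1(\R^N)$ has energy below $I_\rho$, so every local minimizer of mass $\rho$ has $\nabla_yu\not\equiv0$.
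\end{proof}

\begin{remark}\label{rmk:upper}
Like Theorem \ref{thm:PVY}, our theorem does not decide whether $\rtr<\rex$. That separate question is studied in \cite[Secs.~5--7]{PVY}, and we do not reprove the examples given there. We only record a sufficient condition. Let $Z$ achieve $I_\rho$, with $\rho<\rex$, and let $\varphi$ be a real, $L^2$-normalized eigenfunction of $-\Delta_y$ for the first nonzero eigenvalue $\mu_1$. The functions $u_s=(1+s^2)^{-1/2}(1+s\varphi)Z$ lie in $\cA_\rho$ for small $|s|$, and
\[
E(u_s)=I_\rho+\frac{s^2}2\big(\mu_1\rho^2-\alpha\|Z\|_p^p\big)+o(s^2).
\]
So $\rtr\le\rho<\rex$ whenever $\alpha\|Z\|_p^p>\mu_1\rho^2$. The coefficient in parentheses equals $E''(Z)[\varphi Z,\varphi Z]+\omega\rho^2$. The multiplier term $\omega\rho^2$ is missing from the computation in \cite[Prop.~5.1]{PVY}, and should be restored when that criterion is applied.
\end{remark}

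\end{document}
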